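# Approximately Stable Reallocation under Additive and Subadditive Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** When every agent owns one object, the objects can always be reallocated so that no coalition gains by trading on its own. With several objects per agent this is false. We determine how badly it fails under additive utilities. An assignment is in the α-core if no coalition can multiply the utility of each of its members by more than α. For individually rational assignments to n agents, we prove that the best factor that can be guaranteed is Θ(n), even if nobody owns more than two objects. If individual rationality is relaxed by a logarithmic factor, the best factor drops to √n, up to logarithmic factors. Without individual rationality the factor is still Ω(n^{1/4}) for additive utilities, and it is Θ(√n) for subadditive utilities. All of our existence results are compatible with Pareto optimality.

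## 1 Introduction

Agents who own objects can often gain by exchanging them. Two standard requirements on the outcome are individual rationality and Pareto optimality. Aziz, Biró, Lang, Lesca and Monnot (2019) studied them for agents with several objects and additive utilities. They showed that meeting both is computationally hard even with two objects per agent, and they identified tractable cases.

These requirements do not protect an exchange against a group that leaves and trades on its own. The core does. With one object per agent it is never empty, and Gale's top trading cycles algorithm finds an assignment in it (Shapley and Scarf, 1974). With several objects it can be empty, even for additively separable preferences (Konishi, Quint and Wako, 2001).

A small counterexample does not show that the problem is serious, since the deviating agents might gain very little. We therefore ask for the least α such that one can always prevent every coalition from improving all its members by a factor above α. Additive utilities have no complementarities, so one might expect a constant. We show that the answer is polynomial in the number of agents, and that its exponent depends on how strictly individual rationality is enforced.

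**Contributions.** For individually rational assignments, the optimal factor lies between ⌊(n−1)/2⌋ and n. Against coalitions of at most s agents it lies between s−2 and s. The upper bounds come from trading whole endowments, so splitting endowments cannot improve the worst-case guarantee by more than a constant factor. The linear lower bound persists with two objects per agent. It is also NP-hard to tell whether a given instance admits factor 2 or requires a linear factor.

We then promise each agent only a 1/β fraction of the value of her endowment. The optimal factor stays linear for β < 2. Its exponent tends to 1/2 as the constant β grows, and for a suitable β = Θ(log n) the factor is √n up to logarithmic factors.

Finally, we drop individual rationality. For additive utilities the factor is then between Ω(n^{1/4}) and O(√n), a gap that we leave open. For subadditive utilities it is Θ(√n).

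**Related Work.** Non-emptiness of the core with multiple objects is known for special preferences. These include lexicographic preferences (Fujita et al., 2015), dichotomous preferences (Echenique, Goel and Lee, 2024) and binary assignment valuations (Csáji and Nguyen, 2026). Cechlárová (2009) proved that deciding non-emptiness is NP-hard with two types of goods. Constant approximations are known for the core of committee selection (Munagala et al., 2022), where agents own no objects. We know of no earlier super-constant lower bound or sublinear upper bound for our problem.

Rounding a fractional solution given by Scarf's lemma is the approach of Nguyen and Vohra (2018), Echenique, Goel and Lee, and Csáji and Nguyen. Our final rounding step follows the max-min allocation algorithms of Asadpour and Saberi (2010) and Saha and Srinivasan (2018). The new ingredient is a weighting of the Scarf matrix that leaves room for agents to keep part of their endowments.

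Our lower bounds use a row of K objects of which K−1 are needed by other agents. Such rows occur in the integrality gaps of Bansal and Sviridenko (2006) and Chen et al. (2026). There, the needs are imposed by the objective. Here they must be enforced by blocking coalitions.

## 2 Preliminaries

There is a set $N$ of $n\ge2$ agents and a finite set $O$ of objects. An *assignment* $p$ partitions $O$ into bundles $p(i)$, $i\in N$. The *endowment* is an assignment $e$, and agent $i$ *owns* the objects of $e(i)$. Until Section 4, each utility function $u_i$ is additive and non-negative.

A *trade* $q$ of a non-empty coalition $S$ gives the members of $S$ disjoint subsets $q(i)$ of $\bigcup_{j\in S}e(j)$. Let $\alpha,\beta\ge1$.

- $S$ *α-blocks* $p$ if it has a trade $q$ with $u_i(q(i))>\alpha\,u_i(p(i))$ for all $i\in S$.
- $p$ is in the *α-core* if no coalition α-blocks it.
- $p$ is *β-individually rational* (β-IR) if $u_i(p(i))\ge u_i(e(i))/\beta$ for all $i$. We write IR for 1-IR.

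Every assignment in the α-core is α-IR. Both properties are preserved by Pareto improvements. Hence each existence result below also holds with Pareto optimality added.

**Example 1.** Consider five agents with endowment $(o_1\,|\,r_1\,|\,o_2\,|\,\tau_1\tau_2\,|\,h)$ and the following utilities.

| | $o_1$ | $r_1$ | $o_2$ | $\tau_1$ | $\tau_2$ | $h$ |
|---|---|---|---|---|---|---|
| $a_1$ | 1 | 4 | 0 | 16 | 0 | 0 |
| $b_1$ | 16 | 1 | 4 | 0 | 0 | 0 |
| $a_2$ | 0 | 64 | 1 | 0 | 16 | 0 |
| $x$ | 0 | 0 | 0 | 1 | 1 | 4 |
| $y$ | 5 | 0 | 5 | 0 | 0 | 6 |

The assignment $(r_1\,|\,o_1\,|\,o_2\,|\,\tau_1\tau_2\,|\,h)$ is IR. For every $\alpha<5/3$, the agents other than $b_1$ α-block it by moving to $(\tau_1\,|\,r_1\,|\,\tau_2\,|\,h\,|\,o_1o_2)$. That assignment is blocked in turn by $b_1$ and $a_2$, who swap $r_1$ and $o_2$. Agent $y$ can thus threaten with both $o_1$ and $o_2$, but she cannot keep both.

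## 3 Additive utilities

### 3.1 Approximating the core: hard cases

All our lower bounds use one gadget, which generalizes Example 1. Fix $\alpha\ge1$ and $K\ge2$, and let $L=2\alpha+1$.

The gadget has agents $a_1,\dots,a_K$ and $b_1,\dots,b_{K-1}$. Agent $a_t$ owns $o_t$, and $b_t$ owns $r_t$. There are also *tokens* $\tau_1,\dots,\tau_K$, owned outside the gadget. The table lists the objects that gadget agents value positively. The entries $r_0$ and $r_K$ are to be ignored.

| utility | $1$ | $L$ | $L^2$ | $L^3$ |
|---|---|---|---|---|
| $a_t$ | $o_t$ | $r_t$ | $\tau_t$ | $r_{t-1}$ |
| $b_t$ | $r_t$ | $o_{t+1}$ | $o_t$ | |

We call the gadget *idle* in $p$ if no $a_t$ holds $\tau_t$.

**Lemma 1.** *Suppose that an instance contains the gadget and that no coalition of at most two agents α-blocks $p$.*

*(i) At most one of $o_1,\dots,o_K$ is held outside the gadget.*

*(ii) If the gadget is idle, then none of them is held outside, and every $a_t$ has utility at most $L$.*

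*Proof.* Every gadget agent has positive utility, since otherwise she blocks alone.

(i) Suppose that $b_t$ holds neither $o_t$ nor $o_{t+1}$. Then she holds $r_t$ and has utility 1. Agent $a_{t+1}$ does not hold $r_t$, so her utility is at most $L^2+L+1\le2L^2$. By swapping their endowments, the two obtain $L>\alpha$ and $L^3>2\alpha L^2$. This is a contradiction. So each of the $K-1$ agents $b_t$ holds $o_t$ or $o_{t+1}$.

(ii) Each of the $2K-1$ gadget agents holds one of the $2K-1$ gadget objects that she values. Hence each holds exactly one gadget object, and none is held outside.

By the proof of (i), exactly one object $o_j$ is not held by any $b_t$. It is held by $a_j$, who has utility 1. If $j<K$, then $b_j$ holds $o_{j+1}$ and has utility $L$. By swapping their endowments, $a_j$ and $b_j$ would obtain $L$ and $L^2$, and so α-block $p$. Therefore $j=K$.

The agents $a_1,\dots,a_{K-1}$ thus hold $r_1,\dots,r_{K-1}$. Among these objects $a_1$ values only $r_1$, so she holds it. By induction, $a_t$ holds $r_t$ for every $t<K$. ∎

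In an idle gadget, receiving $\tau_t$ therefore multiplies the utility of $a_t$ by at least $L>\alpha$.

**Theorem 1.** *Let $K\ge2$ and $1\le\alpha<K$. There is an instance with $2K+1$ agents in which every IR assignment is α-blocked by a coalition of at most $K+2$ agents.*

*Proof.* Choose $\eta$ with $1<\eta<K/\alpha$, and add two agents to the gadget.

- Agent $y$ owns an object $h$. She values $h$ at $\eta$ and each $o_t$ at 1.
- Agent $x$ owns the tokens. She values each token at 1 and $h$ at $\alpha K+1$.

Here and below, unspecified utilities are 0.

Let $p$ be IR. We may assume that no coalition of at most two agents α-blocks it. By Lemma 1(i), $y$ holds at most one $o_t$, so individual rationality forces her to keep $h$. Then $x$ must keep all the tokens, and the gadget is idle. By Lemma 1(ii), $y$ has utility $\eta$.

Now let $\{x,y,a_1,\dots,a_K\}$ trade as follows: $x$ takes $h$, each $a_t$ takes $\tau_t$, and $y$ takes $o_1,\dots,o_K$. Every member improves by a factor above α. ∎

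The next result needs only two objects per agent. With one object per agent, the exact core is non-empty.

**Theorem 2.** *Let $\alpha,\beta\ge1$ and $K=\lfloor\alpha\beta\rfloor+1$. There is an instance in which every agent owns at most two objects and no β-IR assignment is in the α-core. It has*

*(a) $3K$ agents if $\beta<2$, and*

*(b) $2K^2+3K$ agents for arbitrary β.*

*Proof.* Take one copy of the gadget in case (a) and $K+1$ copies in case (b). All copies refer to the same $K$ tokens. Choose $\eta$ with $\beta<\eta<K/\alpha$.

For each copy $g$, add an agent $y_g$ who owns an object $h_g$. She values $h_g$ at $\eta$ and each $o_t$ of copy $g$ at 1.

Add also agents $x_1,\dots,x_K$, where $x_t$ owns $\tau_t$ and a new object $\kappa_t$. Agent $x_t$ values $\kappa_t$ at 1. She values $\tau_t$ at 1 in case (a) and at 0 in case (b). Finally, $x_1$ values every $h_g$ at $L$, and for $t>1$ agent $x_t$ values $\kappa_{t-1}$ at $L$.

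Suppose that $p$ is β-IR and in the α-core. Since $\eta/\beta>1$, Lemma 1(i) implies that every $y_g$ keeps $h_g$. So $x_1$ holds no object worth $L$ to her.

Consider any $x_t$ who holds no object worth $L$ to her. In case (a) she needs utility at least $2/\beta>1$, so she keeps both $\kappa_t$ and $\tau_t$. In case (b) she needs positive utility, so she keeps $\kappa_t$. In both cases $x_{t+1}$ holds no object worth $L$ to her. By induction this applies to every $x_t$, and each of them has utility at most 2.

Some copy $g$ is idle. In case (a) this is because the $x_t$ keep all tokens. In case (b) there are more copies than tokens.

Consider the coalition of $y_g$, all the $x_t$, and the agents $a_t$ of copy $g$. Give $h_g$ to $x_1$, give $\kappa_{t-1}$ to $x_t$ for $t>1$, give $\tau_t$ to $a_t$, and give $o_1,\dots,o_K$ to $y_g$. Since $L>2\alpha$ and $K>\alpha\eta$, Lemma 1(ii) shows that this coalition α-blocks $p$. ∎

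Taking $\beta=\alpha$ removes the rationality requirement altogether.

**Corollary 1.** *The α-core can be empty for $\alpha=\Omega(n^{1/4})$, even with additive utilities and at most two objects per agent.*

It is also hard to recognize the instances that require a linear factor.

**Theorem 3.** *For every even $n\ge8$, it is NP-hard to distinguish instances that have an IR assignment in the 2-core from instances that have none in the $(n/2-2)$-core.*

*Proof.* We reduce from PARTITION, with positive integer weights $w_1,\dots,w_k$ of total $2M$. Start from the instance of Theorem 1 with $K=n/2-1$ and $\alpha=K-1$.

Add an agent $d$ who owns objects $g_1,\dots,g_k$. Both $d$ and $x$ value $g_j$ at $w_j$. Give $x$ one more object $g_0$, worth 0 to her and $M$ to $d$. Change the utilities of $x$ so that each token is worth $M$ and $h$ is worth $\alpha(K+1)M+1$.

Suppose that there is no balanced partition, and that $p$ is IR and in the α-core. Agent $d$ holds weight at least $M$. So $x$ holds weight at most $M$, and hence less than $M$. As before, $y$ keeps $h$. Then $x$ must keep all tokens, and her utility is below $(K+1)M$. The coalition of Theorem 1 α-blocks $p$, a contradiction.

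Suppose that there is a balanced partition. Give one half and $g_0$ to $d$, and give the other half and $\tau_2,\dots,\tau_K$ to $x$. Give $\tau_1$ to $a_1$. For $t<K$, give $r_t$ to $a_{t+1}$ and $o_{t+1}$ to $b_t$. Give $h$ and $o_1$ to $y$. This assignment is IR.

Agent $d$ and every $a_t$ get more than half of their value for $O$, so none of them belongs to a 2-blocking coalition. Without the $a_t$, neither $y$ nor any $b_t$ can improve. Without $y$ and $d$, agent $x$ cannot improve. So the assignment is in the 2-core. ∎

### 3.2 Approximating the core: positive results

#### 3.2.1 Exact individual rationality

Theorem 1 is matched by running top trading cycles on whole endowments. This rule is known as bundle TTC (see Feng, 2023).

**Theorem 4.** *One can compute in polynomial time an IR assignment that no coalition $S$ can $|S|$-block. In particular, it lies in the $n$-core.*

*Proof.* In each round, every remaining agent $i$ points to a remaining agent $j$ who maximizes $u_i(e(j))$. The agents on a cycle receive the endowments they point to and leave. The result $p$ is IR because an agent may point to herself.

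Let $i$ be a member of $S$ who leaves first. Then $u_i(p(i))\ge u_i(e(j))$ for all $j\in S$. So no trade of $S$ gives her more than $|S|\,u_i(p(i))$. ∎

Theorems 1 and 4 give the bounds $\lfloor(n-1)/2\rfloor$ and $n$. For coalitions of at most $s$ agents, they give $s-2$ and $s$.

#### 3.2.2 Approximate individual rationality

We now show that the bound $\alpha=\Omega(\sqrt n/\beta)$ of Theorem 2(b) is nearly attained when β is logarithmic. Throughout, $\ell=\log_2(2n)$.

**Theorem 5.** *Let $\beta\ge5$, $\theta=1-\frac{2}{\beta-1}$ and $\alpha=1024\,\theta^{-\ell}\sqrt{n\ell}$. Every instance has a β-IR assignment in the α-core. In particular:*

- *for $\beta=4\ell+1$ we have $\alpha\le2048\sqrt{n\ell}$;*
- *for every $\beta\ge5$ we have $\alpha=O\big(n^{1/2+4/(\beta-1)}\sqrt{\log n}\big)$.*

The two estimates follow from $(1-\delta)^\ell\ge1-\delta\ell$ and from $1-\delta\ge4^{-\delta}$ for $0\le\delta\le1/2$. The proof uses three known tools.

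**Lemma 2** (Scarf, 1967; in the form used by Nguyen and Vohra, 2018). *Let $A$ be a non-negative matrix with $n$ rows and no zero column. Let each row $i$ strictly rank the columns $C$ with $A_{iC}>0$. Then $\{\lambda\ge0:A\lambda\le\mathbf 1\}$ has an extreme point λ with the following property. For every column $C$ there is a row $i$ such that $A_{iC}>0$, $(A\lambda)_i=1$, and row $i$ ranks every $C'$ with $A_{iC'}\lambda_{C'}>0$ at least as high as $C$.*

Being an extreme point, λ has at most $n$ positive coordinates.

**Lemma 3** (Shmoys and Tardos, 1993). *Let $s\in[0,1]^O$, and suppose that $u(o)\le v$ whenever $s_o>0$. There are non-negative vectors, called slots, each of total mass 1 and together at most $s$, with the following property. Choosing one object from the support of each slot always gives total value at least $\sum_o s_ou(o)-v$.*

*Proof.* Order the objects by decreasing value and cut $s$ into consecutive pieces of mass 1. The complete pieces are the slots. The object chosen from a slot is worth at least the fractional value of the next piece. Only the first piece is unaccounted for, and it is worth at most $v$. ∎

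**Lemma 4** (Chekuri, Vondrák and Zenklusen, 2010; Panconesi and Srinivasan, 1997). *Every point of the base polytope of a matroid is the mean of a random base $B$ with the following property. Let $Z$ be a sum, with coefficients in $[0,1]$, of indicators of membership in $B$, or of indicators of non-membership in $B$. Then*
$$\Pr[Z<\mathbb EZ/2]\le \exp(-\mathbb EZ/8),\qquad \Pr[Z\ge D]\le2^{-D}\ \text{ for } D\ge6\,\mathbb EZ .$$

The difficulty is the following. An agent who is almost fully engaged in fractional trades may be left out after rounding, and she then needs a fixed share of her own objects. We cannot reserve part of every object for its owner, because a trading cycle needs whole objects. We therefore let each trade use one object per owner at full rate and her other objects at rate θ. The heavy-path decomposition of Sleator and Tarjan (1983) ensures that this discount compounds only logarithmically many times.

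*Proof of Theorem 5.* Write $E_i=u_i(e(i))$ and $c=\theta^\ell$. Note that $\theta\ge1/2$.

**Step 1: the columns.** Call a trade $q$ of a coalition $S$ *relevant* if $w_i:=u_i(q(i))>(\alpha/\beta)E_i$ for all $i\in S$. Each relevant trade defines a column $C$, as follows.

A member $i$ is *simple* if $q(i)$ contains an object worth at least $w_i/\alpha$ to her. We fix one such object and call it her *pick*. The other members are *diffuse*. Draw an arc from each simple member to the owner of her pick.

- Suppose that the arcs contain a cycle, possibly a loop. Keep only the members of one cycle and give each of them weight 1. The *main object* of a kept member is the object of hers that is picked along the cycle.
- Otherwise the arcs form a forest whose roots are the diffuse members. Keep all members and give the roots weight 1. Each member with children designates a child with a largest subtree, and that child's pick is her *main object*. The designated child has the same weight as her parent. Every other child has θ times that weight.

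Let $\mu_i^C$ be the weight of $i$, with $\mu_i^C=0$ if $i$ is not kept. Write $w_i^C$ for $w_i$.

The subtree of a non-designated child is at most half as large as that of her parent. So every kept member has weight at least $\theta^{\log_2n}$, that is, $c\le\theta\mu_i^C$.

Say that $C$ *uses* the pick of a kept simple member $j$ at rate $\mu_j^C$. It uses each object in the bundle of a kept diffuse member at rate $c$, and it uses nothing else. By construction:

> (∗) $C$ uses the main object of $i$ at rate $\mu_i^C$, and every other object of $e(i)$ at rate at most $\theta\mu_i^C$.

**Step 2: the targets.** Apply Lemma 2 to the matrix $(\mu_i^C)$. Row $i$ ranks columns by $w_i^C$, with ties broken arbitrarily. Let $\rho_i=\sum_C\mu_i^C\lambda_C\le1$, and define
$$
T_i=\begin{cases}\min\{w_i^C:\mu_i^C\lambda_C>0\}&\text{if }\rho_i=1,\\ (\alpha/\beta)E_i&\text{if }\rho_i<1.\end{cases}
$$
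In both cases $T_i\ge(\alpha/\beta)E_i$, and $w_i^C\ge T_i$ whenever $\mu_i^C\lambda_C>0$.

Every trade $q$ has a member $i$ with $u_i(q(i))\le T_i$. For a relevant trade this follows from Lemma 2. For any other trade it follows from $T_i\ge(\alpha/\beta)E_i$. Hence it suffices to find $p$ with
$$u_i(p(i))\ge T_i/\alpha\quad\text{for all } i,\tag{1}$$
since such a $p$ is both β-IR and in the α-core.

**Step 3: a fractional matching.** We build a fractional matching from *demand nodes* to *resources*, in which every demand node sends mass exactly 1. Every object is a resource, and further resources are introduced below.

Each agent $i$ has a *primary* demand node. For every $C$ with $\mu_i^C\lambda_C>0$, this node sends mass $\mu_i^C\lambda_C$ as follows.

- If $i$ is simple in $C$, the mass goes to her pick.
- If $i$ is diffuse in $C$, the mass equals $\lambda_C$ and goes to a new resource, the *ticket* $(i,C)$. The *bundle* of this ticket is her bundle in the trade that defines $C$.

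There are at most $n^2$ tickets.

For $o\in e(i)$, let $\sigma_o$ be the sum of $\mu_i^C\lambda_C$ over the columns in which $o$ is the main object of $i$. Then $\sum_{o\in e(i)}\sigma_o\le\rho_i$. If $\rho_i<1$, the remaining mass $1-\rho_i$ of the primary node is placed in one of two ways.

- **(A)** If $i$ owns an object worth at least $E_i/\beta$ to her, the mass goes to one such object.
- **(B)** Otherwise it goes to a private *blank* resource. In addition, apply Lemma 3 to the vector $s_o=(1-\theta)(1-\sigma_o)$, $o\in e(i)$. Each slot becomes a further demand node of $i$, and sends its mass to the objects in its support.

In case (B) every object of $e(i)$ is worth less than $E_i/\beta$ to $i$, so
$$\sum_o s_ou_i(o)\ge(1-\theta)(1-1/\beta)E_i=2E_i/\beta .$$
Matching her slots therefore gives her at least $E_i/\beta=T_i/\alpha$.

Let $f_o$ be 1 minus the mass received by object $o$. Let $z_o$ be the total mass of the tickets whose bundles contain $o$. We claim that
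$$f_o\ge c\,z_o .\tag{2}$$
Let $o\in e(i)$. By (∗), the mass that $o$ receives as a pick, plus $cz_o$, is at most $\sigma_o+\theta(\rho_i-\sigma_o)$. This is at most $\rho_i$, and case (A) adds at most $1-\rho_i$. It is also at most $\sigma_o+\theta(1-\sigma_o)$, and case (B) adds at most $(1-\theta)(1-\sigma_o)$. The total is always at most 1, which proves (2).

In particular, every resource receives mass at most 1. By integrality of the bipartite matching polytope, our fractional matching is a convex combination of matchings in its support that cover all demand nodes. The sets of resources covered by such matchings are the bases of a transversal matroid. Lemma 4 thus gives a random base $B$ that contains each resource with probability equal to the mass it receives.

**Step 4: choosing the base.** Let
$$D=\frac{16\ell}{c},\qquad \varphi=\frac{16D}{\alpha}=\frac14\sqrt{\frac{\ell}{n}}\le\frac14 .$$
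Call an object *scarce* if $f_o<\varphi$. A scarce object receives mass above $3/4$, of which at most $1-\theta\le1/2$ comes from slots. So it receives more than $1/4$ from primary nodes, and there are at most $4n$ scarce objects.

Consider a ticket $(i,C)$, and write $w=w_i^C$. Each object in its bundle is worth less than $w/\alpha$ to $i$. Call the ticket *bad* if scarce objects account for more than $w/2$ of the value of its bundle. A bad ticket contains more than $\alpha/2$ scarce objects. By (2), the total mass of bad tickets is at most
$$\frac2\alpha\sum_{o\text{ scarce}}z_o\le\frac{8n\varphi}{c\,\alpha}=\frac1{512}.$$
So $B$ contains a bad ticket with probability at most $1/512$.

Call an object *free* if it is not in $B$. Call it *crowded* if it lies in the bundles of at least $D$ tickets of $B$. Fix a ticket that is not bad, whether or not it lies in $B$.

- The free objects of its bundle have expected value at least $\varphi w/2=8Dw/\alpha$. By Lemma 4, with values scaled by $\alpha/w$, their value is below $\varphi w/4$ with probability at most $\exp(-D)$.
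- By (2), $z_o\le1/c\le D/6$. So each object is crowded with probability at most $2^{-D}$. By Markov's inequality, the crowded objects of the bundle are worth more than $\varphi w/8$ with probability at most $8\cdot2^{-D}/\varphi\le32\sqrt n\,2^{-D}$.

Since $2^{-D}\le(2n)^{-16}$, the probability that any of these failures occurs is at most
$$\frac1{512}+33\,n^{5/2}(2n)^{-16}<1 .$$
Fix a base $B$ for which none occurs. For each ticket in $B$, the free and uncrowded objects of its bundle are worth at least $\varphi w/8=2Dw/\alpha$.

**Step 5: the assignment.** Fix a matching of all demand nodes onto $B$, and give each matched object to the agent of its demand node. An agent whose primary node is matched to a pick gets at least $w_i^C/\alpha\ge T_i/\alpha$. An agent whose primary node is matched as in (A) or (B) gets at least $E_i/\beta=T_i/\alpha$.

Every other agent is matched to one of her tickets. Give her a $1/D$ share of each free and uncrowded object in its bundle. No object is shared beyond its supply, and her fractional bundle is worth at least $2w/\alpha$.

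Cut these fractional bundles into slots by Lemma 3. By integrality, all the slots can be matched to distinct free objects. Each of these agents then gets at least $2w/\alpha-w/\alpha\ge T_i/\alpha$. Assigning the leftover objects arbitrarily gives (1). ∎

Table 1 collects the bounds for additive utilities. Its last entry is proved in the next section.

| Requirement | Lower bound on α | Upper bound on α |
|---|---|---|
| IR | $\lfloor(n-1)/2\rfloor$ (Th. 1) | $n$ (Th. 4) |
| β-IR, $\beta<2$ | $\lfloor n/3\rfloor/\beta$ (Th. 2) | $n$ (Th. 4) |
| β-IR, fixed $\beta\ge5$ | $\Omega(\sqrt n)$ (Th. 2) | $O(n^{1/2+4/(\beta-1)}\sqrt{\log n})$ (Th. 5) |
| β-IR, $\beta=4\ell+1$ | $\Omega(\sqrt n/\log n)$ (Th. 2) | $O(\sqrt{n\log n})$ (Th. 5) |
| none | $\Omega(n^{1/4})$ (Cor. 1) | $O(\sqrt n)$ (Th. 6) |

*Table 1: The best factor α that can be guaranteed for the core.*

## 4 Subadditive utilities

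We now consider monotone utilities with $u(\emptyset)=0$. Such a utility is *subadditive* if $u(X\cup Y)\le u(X)+u(Y)$ for all $X,Y$. It is *XOS* if it is a maximum of non-negative additive functions. Additive utilities are XOS, and XOS utilities are subadditive.

The proof of Theorem 4 uses only monotonicity and subadditivity. So the optimal factor for IR assignments is Θ(n) in all three classes.

Theorem 5 extends to XOS utilities. For each bundle $q(i)$ in a trade, and for each endowment $e(i)$, measure its objects by an additive function from the maximum that attains its value. These functions never exceed $u_i$, so the proof is unchanged.

For the two larger classes we can also settle the case without individual rationality. We use the following bound on the integrality gap of the configuration LP, stated after rescaling the utilities.

**Lemma 5** (Chen et al., 2026). *There is an absolute constant γ with the following property. Suppose that each of at most $n$ agents with subadditive utilities has a probability distribution over bundles worth at least $T_i$ to her. Suppose that every object appears with total probability at most 1. Then some assignment gives each of these agents at least $T_i/(\gamma\sqrt n)$.*

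**Theorem 6.** *For XOS utilities, and for subadditive utilities, the best factor α for which the α-core is always non-empty is $\Theta(\sqrt n)$.*

*Proof.* For the upper bound, apply Lemma 2 with one column for each trade that gives all its members positive utility. The column has entry 1 for its members and 0 elsewhere. Rows rank columns by utility.

If row $i$ is tight, let $T_i$ be the least utility of $i$ over the columns in the support of λ that contain her. Otherwise let $T_i=0$. Every trade then has a member who gets at most $T_i$.

For each tight row $i$, the vector λ defines a distribution over bundles worth at least $T_i$. An object appears only in columns that contain its owner, so its total probability is at most 1. Lemma 5 now gives an assignment in the $\gamma\sqrt n$-core.

For the lower bound, let $K=\lfloor\alpha\rfloor+1$ and take $K+1$ copies of the gadget with common tokens. Add one agent $y$ who owns the tokens. Her utility is the largest number of objects $o_t$ that she holds from a single copy. This XOS utility is the one in the gap instance of Chen et al. (2026). There are $2K^2+K$ agents.

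Suppose that $p$ is in the α-core. By Lemma 1(i), $y$ has utility at most 1. There are only $K$ tokens, so some copy is idle. Agent $y$ can give $\tau_t$ to each $a_t$ of that copy and take $o_1,\dots,o_K$, which are worth $K>\alpha$ to her. By Lemma 1(ii), this coalition α-blocks $p$, a contradiction. ∎

## 5 Conclusions

The core existence theorem for housing markets has no constant-factor analogue for additive utilities, even with two objects per agent. Among individually rational assignments, trading whole endowments is asymptotically optimal. Relaxing individual rationality by a logarithmic factor reduces the optimal factor from Θ(n) to about √n.

Two questions remain. For additive utilities without individual rationality, the exponent lies between 1/4 and 1/2, and we have not determined it. Theorem 5 relies on Scarf's lemma, and we do not know whether a sublinear factor can be achieved in polynomial time.
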